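\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Indi}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Dynamics for Gelfand-Tsetlin Patterns, Read Backwards}

\vspace{.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Warren and Windridge studied three systems of interlaced particles that
block and push one another, and showed that in each the bottom row is a
Markov process governed by Schur or symplectic Schur functions. We give a
short proof of all three results. Read backwards, a jump of the pattern is
a move of the same kind in which the lower rows block and push the upper
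ones. In continuous time it then remains only to pair off forward and
backward moves, and a single pairing serves with or without a wall at the
origin. No property of Schur functions is used beyond their definition.
\end{abstract}

{\bf Keywords: Gelfand-Tsetlin cone; conditioned Markov process; blocking
and pushing; time reversal; symplectic Schur function}

{\bf AMS 2000 Subject Classification:} Primary 60J25; Secondary: 60C05.

\section{Introduction}

In \cite{WW}, Warren and Windridge show that random walks conditioned to
remain ordered can be produced by purely local interactions. They arrange
particles in a \emph{Gelfand-Tsetlin pattern} and let each jump
independently, except that it may be blocked or pushed by the row above.
For a suitable initial law, the bottom row is then a conditioned walk. The
edges of the pattern are exclusion type processes or last passage times, so
one obtains couplings of the sort that had previously come from the
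Robinson-Schensted-Knuth algorithm (see O'Connell \cite{OC}). There are
three examples in \cite{WW}: one with Poisson jumps, one with geometric
jumps, and one with a wall at the origin. The last of these gave the
principal new result of that paper.

The proofs that we know of proceed two rows at a time. In \cite{WW}, the
upper row is assumed by induction to be a conditioned walk, and an
intertwining whose entries are ratios of Schur functions is checked case by
case. With the wall this is done twice, once for each parity of the row.
Borodin and Ferrari \cite{BF} obtained the Poisson example independently,
from commutation relations and a construction of Diaconis and Fill
\cite{DF}. The general theory of Borodin and Petrov \cite{BP} starts from
the Pieri and branching rules, while Assiotis \cite{A} treats birth and
death chains, with a wall, by means of determinantal formulae.

In this paper we work with the whole pattern at once, so that only
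monomial weights appear. We list the jumps that arrive at a given pattern
according to the \emph{lowest} particle that moves, just as the jumps that
leave it are listed according to the \emph{highest}. Arrivals that change
the bottom row give the off diagonal rates of the conditioned walk. The
other arrivals cancel against departures, one for each strict inequality
in the pattern, and the departures left over give the diagonal rate. This
proves both continuous time results together. It needs no two row process,
no Pieri rule, no determinant and no uniqueness theorem for the forward
equation. For geometric jumps the saving is more modest: reversal replaces
the iterated summation in \cite{WW} by the fact that a probability
distribution has mass one.

The ingredients have a history. Our cancellation is a global form of the
cancellation of indicator functions between two rows in \cite{WW}.
Exchanging the roles of two interlaced rows is the duality used by Warren
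\cite{W} for Brownian particles (see also \cite{AOW}). Guessing a reversed
process and comparing total jump rates is a standard method in queueing
theory, see Kelly \cite{K}. The closest uses of that idea that we know of
concern invariant measures: Toninelli \cite{T} balances entrance and exit
rates for the dynamics of \cite{BF} on a torus, and FitzGerald \cite{F},
following FitzGerald and Warren \cite{FW}, reverses time in a different
array with blocking and pushing. In our setting the rates do not balance,
but the discrepancy depends only on the bottom row. Matching forward and
backward kernels to prove a summation identity, as in section
\ref{s:geometric}, is called bijectivisation by Bufetov and Petrov
\cite{BuP}. Finally, the passage from an intertwining to the Markov
property is the argument of Rogers and Pitman \cite{RP}, which is repeated
in the appendix. None of these results is assumed below.

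\section{Description of dynamics and results}

A pattern $x=(x^1,\ldots,x^n)$ is a list of integer vectors, called rows,
with $x^1$ at the top. Its entries are the positions of particles. Write
$|z|$ for the sum of the entries of $z$, with $|x^0|=0$, and $e_i$ for the
$i$th unit vector. For $z\in\Z^m$, the two kinds of interlacing are
\begin{align*}
z\prec z' &\quad\text{if } z'\in\Z^m \text{ and }
 z_1\le z'_1\le z_2\le\ldots\le z_m\le z'_m,\\
z\preceq z' &\quad\text{if } z'\in\Z^{m+1} \text{ and }
 z'_1\le z_1\le z'_2\le\ldots\le z_m\le z'_{m+1}.
\end{align*}

Each example comes with a set of patterns, the set $\W$ of their possible
bottom rows, and positive numbers $a_1,\ldots,a_n$. For $z\in\W$ we define
\begin{equation}\label{e:weights}
w(x)=\prod_{k=1}^n a_k^{|x^k|-|x^{k-1}|},\qquad
S(z)=\sum_{x:\,x^n=z}w(x),\qquad
M_z(x)=\frac{w(x)}{S(z)}\Indi_{[x^n=z]}.
\end{equation}
The sum is finite, and $M_z$ is a probability distribution on patterns.
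The three theorems of this section are those of \cite{WW}, with the same
numbering.

\subsection{Poisson case}\label{s:poissonintro}

Here the patterns are those with $x^k\in\Z^k$ and
$x^1\preceq x^2\preceq\ldots\preceq x^n$, and
$\W=\{z\in\Z^n:z_1\le\ldots\le z_n\}$. We fix $q\in(0,\infty)^n$ and take
$a_k=q_k$, so that $S(z)$ is the Schur function $S_z(q)$.

Draw $x^k_j$ in row $k$ and column $2j-k$.
\[
\begin{array}{ccccc}
 & & x^1_1 & & \\
 & x^2_1 & & x^2_2 & \\
x^3_1 & & x^3_2 & & x^3_3
\end{array}
\]
Two particles are \emph{neighbours} if their rows differ by one and their
columns differ by one. Interlacing says that each particle has a position
no greater than those of its neighbours on the right. We refer to right
and left as the sides, or directions, $\eps=+1$ and $\eps=-1$.

An \emph{attempt} by a particle $p$ in direction $\eps$ has the following
effect.
\begin{itemize}
\item If $p$ has an upper neighbour on side $\eps$ at the same position as
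itself, the attempt is \emph{blocked} and nothing happens.
\item Otherwise $p$ moves by $\eps$. If its lower neighbour on side $\eps$
was at the same position, that particle is \emph{pushed} by $\eps$, and it
pushes its own lower neighbour by the same rule, and so on.
\end{itemize}
Thus a jump of the pattern shifts a diagonal \emph{string} of particles
that share one position. In the first example, $(\X(t);t\ge0)$ is the
process in which each particle of row $k$ independently makes rightward
attempts at rate $a_k$.

\begin{theorem}\label{t:poisson}
Let $\X(0)$ have law $M_{z_0}$, where $z_0\in\W$. Then
$(\X^n(t);t\ge0)$ is a Markov process on $\W$ started from $z_0$. Its
$Q$-matrix is conservative, and its non-zero entries are
\[
Q(z,z+e_i)=\frac{S(z+e_i)}{S(z)}\quad(z+e_i\in\W),\qquad
Q(z,z)=-\sum_{k=1}^n a_k.
\]
\end{theorem}

\subsection{Geometric jumps}

Keep the same patterns and weights, with $q\in(0,1)^n$, and let time be
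discrete. Given $\X(t)=x$, the rows of $y=\X(t+1)$ are generated from the
top down by
\begin{equation}\label{e:forward}
y^k_j=\min\bigl(\max(x^k_j,y^{k-1}_{j-1})+\xi^k_j,\;x^{k-1}_j\bigr),
\qquad 1\le j\le k\le n,
\end{equation}
where $y^{k-1}_0=-\infty$ and $x^{k-1}_k=+\infty$. The $\xi^k_j$ are
independent, are drawn afresh at each step, and satisfy
$\Prob(\xi^k_j=i)=(1-q_k)q_k^i$ for $i\ge0$, as in \cite[Section 4]{WW}.
So a particle is pushed by the new row above it and blocked by the old
one.

\begin{theorem}\label{t:geometric}
Let $\X(0)$ have law $M_{z_0}$, where $z_0\in\W$. Then
$(\X^n(t);t=0,1,\ldots)$ is a Markov chain on $\W$ started from $z_0$,
with transition probabilities
\[
P(z,z')=\prod_{k=1}^n(1-q_k)\,\frac{S(z')}{S(z)}\,\Indi_{[z\prec z']}.
\]
\end{theorem}

\subsection{With wall at the origin}

In a \emph{symplectic} pattern, row $k$ consists of $\lceil k/2\rceil$
non-negative integers and
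$x^1\prec x^2\preceq x^3\prec x^4\preceq\ldots$. With $m=\lceil n/2\rceil$,
we now have $\W=\{z\in\Z^m:0\le z_1\le\ldots\le z_m\}$. Fix
$q\in(0,\infty)^m$ and take
\[
a_{2i-1}=q_i,\qquad a_{2i}=q_i^{-1}.
\]
Then $S(z)$ is the symplectic Schur function denoted by $Sp^n_z(q)$ in
\cite{WW}.

Draw $x^k_j$ in column $2j-1$ if $k$ is odd and in column $2j$ if $k$ is
even.
\[
\begin{array}{|cccc}
x^1_1 & & & \\
 & x^2_1 & & \\
x^3_1 & & x^3_2 & \\
 & x^4_1 & & x^4_2
\end{array}
\]
The wall has position $0$ and never moves. We count it as both the upper
and the lower left neighbour of each particle in column $1$. With this
convention, interlacing and attempts are described exactly as in section
\ref{s:poissonintro}. Let $(\X(t);t\ge0)$ be the process in which each
particle of row $k$ independently makes attempts in direction $\eps$ at
rate $a_k^\eps$, for both $\eps=+1$ and $\eps=-1$.

\begin{theorem}\label{t:wall}
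Let $\X(0)$ have law $M_{z_0}$, where $z_0\in\W$. Then
$(\X^n(t);t\ge0)$ is a Markov process on $\W$ started from $z_0$. Its
$Q$-matrix is conservative, and its non-zero entries are
\[
Q(z,z\pm e_i)=\frac{S(z\pm e_i)}{S(z)}\quad(z\pm e_i\in\W),\qquad
Q(z,z)=-\sum_{k=1}^n a_k-a_n^{-1}\Indi_{[n\text{ odd},\;z_1>0]}.
\]
\end{theorem}

In terms of $q$, the rate of leaving $z$ is $\sum_{i\le m}(q_i+q_i^{-1})$
when $n=2m$, and is
$\sum_{i<m}(q_i+q_i^{-1})+q_m+q_m^{-1}\Indi_{[z_1>0]}$ when $n=2m-1$.

\section{Proof of Theorems \ref{t:poisson} and \ref{t:wall}}
\label{s:continuous}

In this section $\eps$ ranges over the directions in use: $+1$ in the
Poisson case and $\pm1$ with the wall. Let $L$ be the $Q$-matrix of $\X$.
Define $K$ on $\W\times\W$ by setting $K(z,z')=1$ when $z'=z+\eps e_i$ for
some $\eps$ and $i$, taking $K(z,z)$ to be the value of $Q(z,z)$ stated in
the theorem, and setting all other entries to zero. The rates in $L$ are
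bounded, so by Lemma \ref{l:projection} it is enough to show that
\begin{equation}\label{e:key}
\sum_{x:\,x^n=z}w(x)L(x,y)=K(z,y^n)\,w(y)
\end{equation}
for every pattern $y$ and every $z\in\W$.

We first list the jumps that arrive at $y$. Call a row \emph{ordered} if
it is weakly increasing and, when there is a wall, non-negative. Say that
a particle $r$ of $y$ can \emph{retreat} from direction $\eps$ if either
\begin{itemize}
\item $r$ is above the bottom row, and its lower neighbour on side $-\eps$
is at a different position from $r$, or
\item $r$ is in the bottom row, and that row stays ordered when $r$ moves
by $-\eps$.
\end{itemize}

\begin{lemma}\label{l:retreat}
Associate with each jump the lowest particle that it moves. This gives a
bijection from the jumps in direction $\eps$ that arrive at $y$ to the
particles of $y$ that can retreat from direction $\eps$.
\end{lemma}

\begin{proof}
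Pushing works equally well upwards and downwards. Indeed, take two
adjacent interlaced rows, and move a particle in either of them one step,
keeping its row ordered. The only inequality that can fail is the one with
the neighbour towards which it moves, and this fails only if the two were
at the same position. In that case push the neighbour. The pushed particle
does not pass the next particle of the first row, or the wall, because the
first row is still ordered. So the rows interlace again, the second row is
therefore ordered, and the step can be repeated with the row beyond it.
Applied downwards, this is why $\X$ remains a pattern.

Suppose a jump from $x$ to $y$ shifts a string with top $p$ and bottom
$r$. Since $x$ is a pattern and no row below $r$ has changed, $r$ can
retreat in $y$. The upper neighbour of $p$ on side $-\eps$, if there is
one, does not share the position of $p$ in $y$, because $p$ has just moved
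away from it. Hence the string is the longest one that runs upwards from
$r$ on side $-\eps$ and has a common position in $y$. So $y$, $r$ and
$\eps$ determine the jump.

Conversely, suppose $r$ can retreat. Take this longest string, call its
top $p$, and shift it by $-\eps$ to obtain an array $x$. The row of $r$
stays ordered, and interlaced with any row below it, so pushing upwards
shows that $x$ is a pattern. The string has just moved away from the upper
neighbour of $p$ and the lower neighbour of $r$ on side $\eps$, where these
exist, so neither shares its position in $x$. Thus the attempt by $p$ in
direction $\eps$ is not blocked in $x$, and it shifts exactly this string,
producing $y$.
\end{proof}

Now put $a_{n+1}=1$, so that $w(x)=\prod_{k=1}^n(a_k/a_{k+1})^{|x^k|}$. If
a jump from $x$ to $y$ in direction $\eps$ moves one particle in each of
the rows $k,\ldots,l$, then $L(x,y)=a_k^\eps$, and the product telescopes
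to give $w(y)/w(x)=(a_k/a_{l+1})^\eps$. Therefore
\begin{equation}\label{e:reverse}
w(x)L(x,y)=a_{l+1}^\eps\,w(y).
\end{equation}
The right hand side involves only the row $l$ of the retreating particle.

Suppose that $z\ne y^n$. The terms of \eqref{e:key} come from jumps with
$l=n$. By Lemma \ref{l:retreat} there is exactly one such jump if
$y^n=z+\eps e_i$ for some $\eps$ and $i$, and there is none otherwise. By
\eqref{e:reverse} it contributes $w(y)$, as required.

Suppose that $z=y^n$. The terms of \eqref{e:key} now come from jumps with
$l<n$ and from $x=y$. So the left hand side is $(R-A)w(y)$, where $R$ is
the sum of $a_{l+1}^\eps$ over the possible retreats $(r,\eps)$ with $r$ in
a row $l<n$, and $A=-L(y,y)$ is the total rate of the unblocked attempts
in $y$. We pair off the terms of $R$ with terms of $A$. Take a particle
$r$ in a row $l<n$, and look at its lower neighbour on side $-\eps$.
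\begin{itemize}
\item If this is a particle $p$, then $r$ is the upper neighbour of $p$ on
side $\eps$. So $r$ can retreat from direction $\eps$ exactly when the
attempt by $p$ in direction $\eps$ is unblocked. That attempt has rate
$a_{l+1}^\eps$.
\item If it is the wall, then $\eps=+1$ and $l$ is odd. So $r$ can retreat
exactly when its own leftward attempt is unblocked. That attempt has rate
$a_l^{-1}=a_{l+1}$.
\end{itemize}
This uses, once each, all attempts that are directed at an upper
neighbour, except for the leftward attempt by $y^n_1$ when there is a wall
and $n$ is odd. That attempt has rate $a_n^{-1}$ and is unblocked if and
only if $z_1>0$. The attempts directed at no upper neighbour are the
rightward attempts by the last particle of each row. They are never
blocked and have total rate $\sum_{k=1}^n a_k$. Hence $R-A=K(z,z)$, which
proves \eqref{e:key} and both theorems. \qed

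\section{Proof of Theorem \ref{t:geometric}}\label{s:geometric}

Let $L$ now be the transition matrix of $\X$. By Lemma \ref{l:projection}
it is enough to prove \eqref{e:key} with
$K(z,z')=\prod_{k=1}^n(1-q_k)\Indi_{[z\prec z']}$. Write
\[
u^k_j=\max(x^k_j,y^{k-1}_{j-1})\quad(1\le j\le k),\qquad
v^k_j=\min(x^k_{j+1},y^{k-1}_j)\quad(1\le j<k),
\]
and consider the conditions
\begin{equation}\label{e:support}
u^k_j\le y^k_j\le x^{k-1}_j\le v^k_j\quad(1\le j<k),\qquad
u^k_k\le y^k_k.
\end{equation}
For a given $k$, they imply the four relations $x^{k-1}\preceq x^k$,
$y^{k-1}\preceq y^k$, $x^{k-1}\prec y^{k-1}$ and $x^k\prec y^k$.

If $x^{k-1}\preceq x^k$ and $x^{k-1}\prec y^{k-1}$, then
$u^k_j\le x^{k-1}_j\le v^k_j$ for $j<k$. So, starting from a pattern $x$
and working downwards, the rule \eqref{e:forward} produces exactly those
$y$ that satisfy \eqref{e:support} for every $k$. In particular, both
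sides of \eqref{e:key} vanish unless $z\prec y^n$.

Fix a pattern $y$ and $z\prec y^n$. We turn the rule upside down,
generating a random $x$ from the bottom up by $x^n=z$ and
\[
x^{k-1}_j=\max(v^k_j-\eta^k_j,\;y^k_j),\qquad 1\le j<k,\quad k=n,\ldots,2,
\]
where the $\eta^k_j$ are independent copies of the $\xi^k_j$. Let $B(x)$
be the probability of obtaining $x$. If $y^{k-1}\preceq y^k$ and
$x^k\prec y^k$, then $u^k_j\le y^k_j$ for $j\le k$ and $y^k_j\le v^k_j$
for $j<k$. So this rule produces exactly those $x$ with $x^n=z$ that
satisfy \eqref{e:support} for every $k$. These are the patterns that
contribute to \eqref{e:key}.

For such an $x$, let $N_k$ be the number of $j<k$ with $y^k_j<x^{k-1}_j$.
Under either rule, a particle that travels a distance $d$ contributes a
factor $q_k^d$, with a further factor $1-q_k$ if it stops short of its
barrier. The particle $y^k_k$ has no barrier. Thus
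\[
L(x,y)=\prod_{k=1}^n(1-q_k)^{N_k+1}q_k^{|y^k|-|u^k|},\qquad
B(x)=\prod_{k=1}^n(1-q_k)^{N_k}q_k^{|v^k|-|x^{k-1}|}.
\]
Since $u^k_1=x^k_1$ and $u^k_{j+1}+v^k_j=x^k_{j+1}+y^{k-1}_j$, we have
$|u^k|+|v^k|=|x^k|+|y^{k-1}|$. It follows that
\[
w(x)L(x,y)=\prod_{k=1}^n(1-q_k)\;w(y)B(x).
\]
Summing over $x$ and using $\sum_xB(x)=1$ gives \eqref{e:key}. \qed

\appendix

\section{A lemma on projections of Markov chains}

The following is the form of the argument in \cite{RP} that we need.

\begin{lemma}\label{l:projection}
Let $\X$ be a Markov chain on patterns with initial law $M_{z_0}$. Let $L$
be either its transition matrix or, in continuous time, its $Q$-matrix,
assumed bounded and conservative. If \eqref{e:key} holds for a matrix $K$
on $\W$, then $\X^n$ is a Markov chain started from $z_0$ whose transition
matrix, or conservative $Q$-matrix, is
\[
\widetilde K(z,z')=K(z,z')\frac{S(z')}{S(z)}.
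\]
\end{lemma}

\begin{proof}
In discrete time, \eqref{e:key} and induction on $t$ show that for any
pattern $y$ with $y^n=z_t$,
\[
\Prob\bigl(\X^n(s)=z_s\text{ for }0\le s\le t,\ \X(t)=y\bigr)
=\frac{w(y)}{S(z_0)}\prod_{s=1}^tK(z_{s-1},z_s).
\]
Summing over these $y$ gives $\prod_{s=1}^t\widetilde K(z_{s-1},z_s)$. The
case $t=1$, with $z_0$ arbitrary, shows that $\widetilde K$ is stochastic.

In continuous time, take $c$ larger than every total jump rate. Then $\X$
can be realised as the chain with transition matrix $I+L/c$, stepping at
the times of an independent Poisson process of rate $c$. The identity
\eqref{e:key} remains true when $L$ and $K$ are replaced by $I+L/c$ and
$I+K/c$. By the discrete case, $\X^n$ is the chain with stochastic matrix
$I+\widetilde K/c$, stepping at the same Poisson times. This is the Markov
process with conservative $Q$-matrix $\widetilde K$.
\end{proof}

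\end{document}
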